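\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title[The dimension of the Links-Gould centraliser algebras]
{A direct computation of the dimension of the Links-Gould centraliser algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $LG_n$ be the endomorphism algebra of the $n$-th tensor power of the
four-dimensional $U_q(sl(2|1))$-module $V(0,\alpha)$. We give a short proof of the
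formula for $\dim LG_n$ conjectured by Marin and Wagner and first proved by Anghel.
The proof does not decompose the tensor power. It identifies $LG_{n+1}$ with the
kernel of a surjection between two weight spaces, of dimensions $\binom{2n}{n}^2$ and
$\binom{2n}{n+1}^2$. It uses only the defining relations, duality and the
representation theory of $U_q(sl(2))$, and it works for every $\alpha\neq 0,-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Links and Gould \cite{LG} obtained their two-variable link polynomial from a family of
four-dimensional simple modules $V(0,\alpha)$, $\alpha\in\C\setminus\{0,-1\}$, over the
super-quantum group $U=U_q(sl(2|1))$. The braid group actions behind this invariant take
values in the centraliser algebras
$$LG_n(\alpha):=\End_U\big(V(0,\alpha)^{\otimes n}\big).$$
These play the role that the Birman-Murakami-Wenzl algebras play for the Kauffman
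polynomial. Marin and Wagner \cite{MW} showed that for generic $\alpha$ they are spanned
by braids, and they predicted their dimension.

\begin{theorem}[Marin-Wagner Conjecture]\label{main}
For all $\alpha\in\C\setminus\{0,-1\}$ and $n\geq 0$,
$$\dim LG_{n+1}(\alpha)=\frac{(2n)!\,(2n+1)!}{(n!\,(n+1)!)^2}.$$
\end{theorem}

We know of two earlier proofs. Anghel \cite{An} settled the conjecture, for
$\alpha\notin\Q$. She iterates the tensor product rule of Geer and Patureau-Mirand
\cite[Lemma 1.3]{GP} to express the multiplicities of the simple summands as numbers of
lattice paths. A chain of bijections then reduces the sum of their squares to a known
enumeration of pairs of disjoint paths. Recently, Garoufalidis and Yu \cite{GY} recovered
her theorem by viewing $LG_n(\alpha)$ as a space of invariant tensors. They obtain the
dimension of that space from a formula for the multiplicities of the simple summands in
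tensor products of four-dimensional modules.

The proof below needs no tensor product rule, no semi-simplicity of
$V(0,\alpha)^{\otimes n}$, no multiplicity formula and no enumeration of paths. They are
replaced by the following statement, which we read off from the coproduct. Here
$N_{(a,b)}$ is a weight space, and the conventions on modules are those of
Section~\ref{sec2}.

\begin{theorem}[Linear model for the intertwiners]\label{model}
Let $V=V(0,\alpha)$ with $\alpha\neq0,-1$. For every module $N$ there is an isomorphism of
vector spaces
$$\Hom_U(V,V\otimes N)\ \simeq\ \ker\big(E_1:N_{(0,0)}\to N_{(2,-1)}\big).$$
\end{theorem}

For $N=V^{\otimes n}\otimes (V^{\otimes n})^*$, the left hand side is $LG_{n+1}(\alpha)$ and
the right hand side has dimension $\binom{2n}{n}^2-\binom{2n}{n+1}^2$. The first values
thus appear as $3=4-1$, $20=36-16$ and $175=400-225$. Since nothing is decomposed, the
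argument also covers parameters such as $\alpha=-\frac12$, where $V\otimes V$ is not
semi-simple (see \cite{HK}).

The ideas involved have the following sources. Recovering an intertwiner from its component
along a highest weight vector is a classical device for Lie algebras \cite{PRV}, and
Theorem~\ref{model} is an analogue for $V(0,\alpha)$ of the ``expectation value''
isomorphism for Verma modules \cite[Proposition 2.2]{ES}. The use of duality in place of a
sum of squares is already in \cite{GY}. Counting $sl(2)$-invariants as a difference of two
weight multiplicities goes back to Cayley and Sylvester; for a count of this kind which
produces the same numbers, see \cite[Theorem 3.6]{FS}.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec2} fixes conventions and recalls the standard description of $V(0,\alpha)$.
We prove Theorem~\ref{model} in Section~\ref{sec3} and deduce Theorem~\ref{main} in
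Section~\ref{sec4}.

\section{The quantum group $U_q(sl(2|1))$ and the module $V(0,\alpha)$}\label{sec2}

We follow the conventions of \cite{An}.

\begin{notation}
The ground field is $\C((\hbar))$ and $q=e^{\hbar/2}$. For $z\in\C$ we put
$[z]=(q^z-q^{-z})/(q-q^{-1})$, which vanishes only for $z=0$. We fix
$\alpha\in\C\setminus\{0,-1\}$.
\end{notation}

\begin{definition}
The Hopf superalgebra $U$ has even generators $h_1,h_2,E_1,F_1$ and odd generators
$E_2,F_2$. With $a_{11}=2$, $a_{12}=a_{21}=-1$, $a_{22}=0$, and with $[\,\cdot\,,\cdot\,]$
denoting the super-commutator, its relations are
$$[h_i,h_j]=0,\qquad [h_i,E_j]=a_{ij}E_j,\qquad [h_i,F_j]=-a_{ij}F_j,\qquad
[E_i,F_j]=\delta_{ij}\frac{q^{h_i}-q^{-h_i}}{q-q^{-1}},$$
\begin{equation}\label{serre}
E_2^2=0,\qquad E_1^2E_2-[2]\,E_1E_2E_1+E_2E_1^2=0,
\end{equation}
together with \eqref{serre} for $F_1,F_2$. The $h_i$ are primitive, and
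$$\Delta(E_i)=E_i\otimes1+q^{-h_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes q^{h_i}+1\otimes F_i.$$
\end{definition}

By a \emph{module} we mean a finite-dimensional $U$-module
$X=\bigoplus_{(a,b)\in\Z\times\C}X_{(a,b)}$, where $h_1,h_2$ act on $X_{(a,b)}$ by $a,b$ and
where $X_{(a,b)}$ has the parity of $a$. This class is closed under tensor products and
duals, and $U$-linear maps between such modules are automatically even. The operators
$E_1$ and $E_2$ shift weights by $(2,-1)$ and $(-1,0)$, and $F_1,F_2$ shift them by the
opposite vectors. We denote the space of highest weight vectors of weight $(0,\alpha)$ by
$$\Sing(X):=\{w\in X_{(0,\alpha)}\mid E_1w=E_2w=0\}.$$

The elements $E_1,F_1,q^{\pm h_1}$ satisfy the relations of $U_q(sl(2))$. As $q$ is not a
root of unity, every module $X$ restricts to a direct sum of the usual simple
$U_q(sl(2))$-modules, with $h_1$-eigenvalues $m,m-2,\dots,-m$ \cite[Chapter 2]{J}. In
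particular:
\begin{enumerate}
\item[(S1)] a vector killed by $h_1$ and $E_1$ is killed by $F_1$;
\item[(S2)] $E_1$ maps $\ker h_1$ onto $\ker(h_1-2)$, and hence maps $X_{(0,0)}$ onto
$X_{(2,-1)}$.
\end{enumerate}

\begin{lemma}[Consequence of the Serre relation]\label{kill}
If $E_1u=0$, then $E_1$ also kills $E_1E_2u$ and $E_2E_1E_2u$. The same holds with
$F_1,F_2$ in place of $E_1,E_2$.
\end{lemma}

\begin{proof}
The second relation in \eqref{serre}, applied to $u$, gives $E_1^2E_2u=0$. Applied to
$E_2u$, it gives $[2]\,E_1E_2E_1E_2u=E_2E_1^2E_2u=0$.
\end{proof}

The module $V=V(0,\alpha)$ is four-dimensional and generated by a vector $v_0\in\Sing(V)$.
Its structure and its universal property are well known. Both follow from the next lemma,
which we include for completeness.

\begin{lemma}[Action on a highest weight vector]\label{chain}
Let $w_0\in\Sing(X)$, and put $w_1=F_2w_0$, $w_2=F_1w_1$, $w_3=F_2w_2$. Then
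$$E_2w_1=[\alpha]\,w_0,\qquad E_1w_2=w_1,\qquad E_2w_3=[\alpha+1]\,w_2,$$
and all the other vectors $E_iw_j$ and $F_iw_j$ are zero.
\end{lemma}

\begin{proof}
By (S1) and Lemma~\ref{kill}, $F_1$ kills $w_0,w_2,w_3$. Since $F_2^2=0$, $F_2$ kills
$w_1,w_3$. The relations for $[E_i,F_j]$ then give, in this order, $E_1w_1=0$,
$E_2w_1=[\alpha]w_0$, $E_1w_2=w_1$, $E_2w_2=[\alpha]F_1w_0=0$, $E_1w_3=F_2w_1=0$ and
$E_2w_3=[\alpha+1]w_2$.
\end{proof}

Starting from $v_0$, we obtain a basis $v_0,v_1,v_2,v_3$ of $V$, with weights
\begin{equation}\label{weights}
(0,\alpha),\qquad(1,\alpha),\qquad(-1,\alpha+1),\qquad(0,\alpha+1).
\end{equation}
For any $w_0\in\Sing(X)$, the lemma shows that $v_j\mapsto w_j$ is $U$-linear. Therefore
evaluation at $v_0$ is an isomorphism
\begin{equation}\label{univ}
\Hom_U(V,X)\simeq\Sing(X).
\end{equation}

\section{Linear model for the intertwiners $V\to V\otimes N$}\label{sec3}

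We show that a vector of $\Sing(V\otimes N)$ is determined by its component along $v_0$,
and that this component is subject to a single equation.

\begin{proof}[Proof of Theorem \ref{model}]
Let $w=\sum_{j=0}^3v_j\otimes u_j\in V\otimes N$ have weight $(0,\alpha)$, so that
$u_0\in N_{(0,0)}$. The vectors $v_1,v_2$ are odd, so the coproduct gives
\begin{align*}
E_1w&=v_0\otimes E_1u_0+v_1\otimes\big(u_2+q^{-1}E_1u_1\big)
      +q\,v_2\otimes E_1u_2+v_3\otimes E_1u_3,\\
E_2w&=v_0\otimes\big([\alpha]u_1+q^{-\alpha}E_2u_0\big)-q^{-\alpha}v_1\otimes E_2u_1\\
    &\qquad+v_2\otimes\big([\alpha+1]u_3-q^{-\alpha-1}E_2u_2\big)
      +q^{-\alpha-1}v_3\otimes E_2u_3.
\end{align*}
Hence $w\in\Sing(V\otimes N)$ if and only if
\begin{gather}
u_1=-\frac{q^{-\alpha}}{[\alpha]}E_2u_0,\qquad u_2=-q^{-1}E_1u_1,\qquad
u_3=\frac{q^{-\alpha-1}}{[\alpha+1]}E_2u_2,\label{solve}\\
E_1u_0=0,\qquad E_2u_1=E_2u_3=0,\qquad E_1u_2=E_1u_3=0.\label{rest}
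\end{gather}
For each $u_0\in N_{(0,0)}$, the equations \eqref{solve} define exactly one vector $w$. Its
components $u_1,u_2,u_3$ are multiples of $E_2u_0$, $E_1E_2u_0$, $E_2E_1E_2u_0$, so $w$
has weight $(0,\alpha)$. For this vector, $E_2u_1=E_2u_3=0$ because $E_2^2=0$, and
$E_1u_2=E_1u_3=0$ follows from $E_1u_0=0$ by Lemma~\ref{kill}. So \eqref{rest} reduces to
$E_1u_0=0$. Thus $w\mapsto u_0$ is an isomorphism from $\Sing(V\otimes N)$ onto the kernel
of $E_1$ in $N_{(0,0)}$, and we conclude by \eqref{univ}.
\end{proof}

\section{Proof of the Marin-Wagner Conjecture}\label{sec4}

It remains to choose $N$ and to find the dimensions of two of its weight spaces.

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=V^{\otimes n}$ and $N=M\otimes M^*$. By duality,
$$LG_{n+1}(\alpha)=\Hom_U(V\otimes M,V\otimes M)\simeq\Hom_U(V,V\otimes N).$$
So Theorem~\ref{model} and (S2) give
$$\dim LG_{n+1}(\alpha)=\dim N_{(0,0)}-\dim N_{(2,-1)}.$$
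Write $t,x,y$ for the formal exponentials of the weights $(0,\alpha)$, $(1,0)$, $(-1,1)$. By
\eqref{weights}, the character of $V$ is $t(1+x)(1+y)$. Dualising negates the weights, so
the character of $N$ is
$$\big((1+x)(1+y)(1+x^{-1})(1+y^{-1})\big)^n=\frac{(1+x)^{2n}(1+y)^{2n}}{x^ny^n}.$$
The weights $(0,0)$ and $(2,-1)$ correspond to the monomials $1$ and $xy^{-1}$. Therefore
\begin{align*}
\dim LG_{n+1}(\alpha)&=\binom{2n}{n}^2-\binom{2n}{n+1}\binom{2n}{n-1}\\
&=\binom{2n}{n}^2\left(1-\frac{n^2}{(n+1)^2}\right)
=\frac{(2n)!\,(2n+1)!}{(n!\,(n+1)!)^2}.\qedhere
\end{align*}
\end{proof}

\begin{remark}[Several colours]
Let $N=V(0,\beta_1)\otimes\dots\otimes V(0,\beta_m)$, where $\beta_i\neq0,-1$ and
$\ell=-\sum_i\beta_i$ lies in $\{0,\dots,m\}$. Its character is
$(xy)^{-\ell}(1+x)^m(1+y)^m$, so the same count gives
$$\dim\Hom_U(V,V\otimes N)=\binom{m}{\ell}^2-\binom{m}{\ell+1}\binom{m}{\ell-1}
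=\frac{1}{m+1}\binom{m+1}{\ell}\binom{m+1}{\ell+1}.$$
These are the Narayana numbers found in \cite[Theorem 1.1(2)]{GY}.
\end{remark}

\begin{remark}
The isomorphism of Theorem~\ref{model} describes $LG_{n+1}(\alpha)$ as a vector space, which
is all that Theorem~\ref{main} requires. For its decomposition into matrix algebras when
$\alpha\notin\Q$ we refer to \cite{An}, and for a basis of webs to \cite{GY}.
\end{remark}

\end{document}
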